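\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Weighted projective planes and rational balls]{Weighted projective planes and embeddings of rational balls in $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exterior of the singular points of a weighted projective plane embeds smoothly in $\CP$ exactly when each of its boundary components bounds a rational homology ball, and we find all weights for which this happens. The resulting triples of rational balls in $\CP$ include the Farey triples of Golla and Owens, and the Markov triples. We deduce that the homotopy $\CP$s which Golla and Owens built from plumbings and from Berge knots are diffeomorphic to $\CP$, when the standard rational balls are used.
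\end{abstract}

\maketitle

\section{Introduction}

Which rational homology balls with lens space boundary can be packed disjointly into $\CP$? A conjecture of Koll\'ar \cite{Kollar} predicts that at most three nontrivial ones fit at a time, so triples are the expected extremal case. Golla and Owens \cite[Theorem~1]{GO} embedded in $\CPb$ a triple
\[
B_{p_1,q_1}\sqcup B_{p_2,q_2}\sqcup B_{p_1+p_2,q_1+q_2},\qquad p_1q_2-p_2q_1=\pm2,\quad q_i\text{ even},
\]
for each pair of coprime positive integers $p_1,p_2$. Here $\partial B_{p,q}=L(p^2,pq-1)$. Our starting point is that these three lens spaces are, up to orientation, the links of the singular points of $\PP(p_1^2:p_2^2:(p_1+p_2)^2)$. We extend their theorem to every weighted projective plane for which it could hold.

Let $a,b,c$ be pairwise coprime positive integers. Let $W(a,b,c)$ be $\PP(a^2:b^2:c^2)$ with open cone neighbourhoods of the three coordinate points removed. Call the links of these points $Y_a,Y_b,Y_c$, so that
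\[
Y_c=L(c^2,Q),\qquad Q\equiv a^2/b^2\pmod{c^2}.
\]
The unordered triple $(a,b,c)$ is \emph{admissible} if each link bounds a rational homology ball. A lens space that bounds such a ball bounds a preferred one, with one 1-handle and one 2-handle, which we call its \emph{standard ball} (Section~\ref{s:balls}). The balls $\pm B_{p,q}$ are standard. We write $B_a,B_b,B_c$ for the standard balls of $Y_a,Y_b,Y_c$.

\begin{mainthm}\label{t:main}
For every admissible triple, the manifold
\[
X(a,b,c)=W(a,b,c)\cup B_a\cup B_b\cup B_c
\]
is diffeomorphic to $\CP$. In particular, $B_a\sqcup B_b\sqcup B_c$ embeds smoothly in $\CP$, preserving orientations.
\end{mainthm}

The hypothesis cannot be weakened. If the exterior of the singular points of a weighted projective plane embeds in $\CP$, it carries all the rational second homology, so its complement consists of rational balls. In particular the weights, taken pairwise coprime, are squares.

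The theorem of Golla and Owens is the case $c=a+b$. To describe all cases, define a \emph{mutation} to be a move
\[
(a,b,c)\mapsto(a,b,c'),\qquad\text{where } cc'=|a^2\pm b^2|\ne0\text{ and }\gcd(c,c')\le2 .
\]

\begin{mainthm}\label{t:list}
A triple is admissible if and only if it is obtained by a sequence of mutations from one of the following:
\begin{enumerate}
\item $(1,1,1)$;
\item $(1,b,2b\pm1)$, with $b\ge6$ and $b\equiv2\pmod 4$;
\item $(2,b,3b\pm2)$, with $b\ge5$ and $\gcd(b,6)=1$;
\item $(1,9,14)$, $(1,11,14)$, $(3,4,17)$, $(3,5,7)$, $(3,5,26)$, $(5,9,11)$.
\end{enumerate}
\end{mainthm}

The class of $(1,1,1)$ contains the Markov triples and all triples $(a,b,a+b)$. It also contains, for example, $(n,n+1,2n^2+2n+1)$, which gives
\[
-B_{n,2}\sqcup-B_{n+1,2}\sqcup B_{2n^2+2n+1,\,4n+2}\hookrightarrow\CP .
\]
Each of the other classes involves a lens space not of the form $\pm\partial B_{p,q}$.

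Golla and Owens also gave three general constructions of embeddings in homotopy $\CP$s. They asked whether the resulting manifolds are standard, and conjectured that this is so for the ones coming from Berge knots \cite[Question~6.1, Conjecture~6.2]{GO}.

\begin{maincor}\label{c:GO}
Every manifold obtained from \cite[Propositions 6.3, 6.5, 6.7]{GO} using standard balls, and using a Berge knot in Proposition~6.7(i), is diffeomorphic to $\CP$ up to orientation. In particular, the trace of a positive Berge surgery embeds in $\CP$ if and only if its boundary bounds a rational homology ball.
\end{maincor}

Those propositions allow arbitrary balls without 3-handles. In that generality the question includes whether $S\#\CP\cong\CP$ for every homotopy sphere $S$ without 3-handles, which we do not address.

Carfora \cite[Theorem~1]{Carfora} showed that a lens space in $\CP$ which is not of the form $\pm\partial B_{p,q}$ belongs to one of twelve families, or is one of four exceptions. The next corollary realises the four families in which $m$ is linear in the parameter, namely her (5), (8), (9) and (12), and all four exceptions.

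\begin{maincor}\label{c:lens}
The lens space $L(m^2,9(m-1))$ embeds smoothly in $\CP$ for each integer $m\equiv1$ or $13\pmod{18}$ with $|m|\ge13$. So do $L(49,31)$, $L(81,50)$, $L(121,50)$ and $L(676,243)$.
\end{maincor}

Theorem~\ref{t:list} is proved by comparing words read off the Farey tessellation. For Theorem~\ref{t:main}, we show that mutations preserve $X(a,b,c)$, and then simplify the manifolds in (2)--(4) by changing the order in which their 2-handles are attached. We do not settle Koll\'ar's conjecture, or classify all lens spaces in $\CP$.

\subsection*{History and motivation}
Hacking and Prokhorov \cite{HP} showed that the weighted projective planes which smooth to $\CP$ are the $\PP(a^2:b^2:c^2)$ with $a^2+b^2+c^2=3abc$. Evans and Smith \cite{ES} proved a symplectic counterpart, and Theorems~\ref{t:main} and~\ref{t:list} can be read as a smooth one. Non-symplectic embeddings were found by Owens \cite{Owens} and by Lisca and Parma \cite{LP}, before the work of Golla and Owens.

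Our mutations are modelled on those of toric and almost toric geometry \cite{AK,Vianna}, and on their handle descriptions in \cite{EMPR,LP,GO}. Lisca \cite{Lisca} determined which lens spaces bound rational balls. Rasmussen observed that Berge--Gabai knots account for all of them, and Baker, Buck and Lecuona \cite{BBL} studied these knots in detail. The surgeries in Section~\ref{s:embed} are versions of the band moves in \cite{Lisca,BBL}. The admissible triples with $a=1$ were listed by Aceto, Golla, Larson and Lecuona \cite[Theorem~1.1]{AGLL}. They asked whether the corresponding torus knot traces embed in $\CP$, and Corollary~\ref{c:GO} shows that they do.

\subsection*{Notation and conventions}
Everything is smooth. The lens space $L(p,q)$ is $-p/q$-surgery on the unknot, and we count $S^3$ as a lens space. A lens space of order $m^2$ has \emph{index} $|m|$. Since $W(a,b,c)$ is positive definite, it is enough to prove Theorem~\ref{t:main} up to orientation, and $\cong$ denotes unoriented diffeomorphism.

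The \emph{chain} with \emph{weights} $(a_1,\dots,a_n)$ is surgery on a linear chain of unknots with framings $-a_i$, and similarly for trees. The meridians of the vertices of a chain lie on parallel Heegaard tori. To \emph{delete} a vertex is to attach a 2-handle along its $0$-framed meridian.

\subsection*{Organisation of the paper}
Section~\ref{s:balls} introduces the standard balls, and Section~\ref{s:mut} deals with mutations. Theorems~\ref{t:list} and~\ref{t:main} are proved in Sections~\ref{s:farey} and~\ref{s:embed} respectively. Section~\ref{s:further} proves Corollary~\ref{c:GO}, and Section~\ref{s:data} compares our list with existing data.

\section{The standard balls}\label{s:balls}

Fix a torus $T$. For a slope $u$ on $T$, let $V_u$ be the solid torus with boundary $T$ and meridian $u$. A \emph{Berge--Gabai surgery} $V_u\leadsto V_v$ is an integral surgery on a knot in $V_u$, of winding number $m>0$, whose result is the solid torus $V_v$. Then $|\det(u,v)|=m^2$, and the dual surgery $V_v\leadsto V_u$ is also Berge--Gabai. Both knots are $0$- or $1$-bridge braids \cite{Gabai}.

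The trace $V_u\times I\cup h^2$ of such a surgery is a rational homology ball with boundary $V_u\cup V_v$. We call it a \emph{standard ball}. For $m=1$ it is $B^4$.

\begin{lemma}\label{l:unique}
A lens space that bounds a rational ball bounds a standard ball, which is unique up to diffeomorphism relative to the boundary. For any genus-one splitting $V_u\cup V_v$, it is the trace of a Berge--Gabai surgery $V_u\leadsto V_v$.
\end{lemma}

\begin{proof}
Existence is Rasmussen's observation \cite[Section~1.1]{BBL}. The trace of $V_u\leadsto V_v$ is built from its boundary by attaching a 2-handle along the dual knot $K^*\subset V_v$, which gives $S^1\times S^2$, and then gluing in $S^1\times B^3$.

A 1-bridge knot in a lens space with an integral $S^1\times S^2$ surgery is a simple knot \cite[Theorem~1.8]{BBL}, and simple knots are determined by their homology classes. The class of $K^*$ is $\pm m$ times the core of $V_v$, so $K^*$ is determined. Homology determines its framing, and the gluing of $S^1\times B^3$ does not matter \cite{LaPo}. Thus the ball depends only on the ordered splitting. Turning the trace upside down reverses the order. Finally, the Heegaard torus is unique up to isotopy \cite{Bonahon}.
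\end{proof}

Let $\gamma$ be a slope on a level of $T\times I$, framed by the torus. Consider $\pm1$-surgery on $\gamma$, or $\pm1$-surgery on its $(2,\pm1)$-cable. These have the effect of $\pm1/g^2$-surgery on $\gamma$, with $g=1$ and $g=2$ respectively \cite{GordonSat}. They therefore reglue $T\times I$ by
\begin{equation}\label{e:twist}
u\mapsto u\pm g^2\det(\gamma,u)\,\gamma .
\end{equation}
We call these surgeries \emph{twists}. In a collar of $\partial V_u$, with $\gamma\ne u$, a twist is a Berge--Gabai surgery of winding number $g|\det(\gamma,u)|$. The traces are the balls $\pm B_{p,q}$ of \cite{GO} with $\gcd(p,q)=g$. Changing a weight of a chain by $\pm1$ or $\pm4$ is a twist.

\begin{lemma}\label{l:merge}
Take a chain $Y$, and the standard ball $B$ of a single vertex of weight $\pm4$. To $(Y\times I)\natural B$ attach a $0$-framed 2-handle linking this vertex and one vertex of $Y$, so that the two merge and their weights add. The result is the trace of a twist on $Y$.
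\end{lemma}

\begin{proof}
The boundary sum and the 2-handle together glue $B$ to $Y\times I$, identifying a Heegaard solid torus of $\partial B$ with a neighbourhood $N$ of the meridian of the vertex of $Y$. By Lemma~\ref{l:unique}, $B$ is the trace of the cable surgery in $N$.
\end{proof}

We now recall Lisca's classification, in the form of \cite[Theorem~1.3]{BBL}. Up to orientation, the lens spaces that bound rational balls are the $L(m^2,mk\pm1)$ with $\gcd(m,k)\le2$, and the $L(m^2,d(m-1))$ where $d$ is an odd divisor of $2m+1$ or of $m-1$. Here $m$ and $d$ may be negative. We say that those of the first kind have \emph{type T}, and that all the others have \emph{type E}. Type T means that the standard ball is the trace of a twist.

With $d=2\sigma+1$, the spaces of the second kind are given by the chains
\begin{align*}
A_{\sigma,\tau}&=(-\tau,2,\sigma+1,\tau+1,2,-\sigma),& 2m+1&=d(2\tau+1),\\
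C_{\sigma,\tau}&=(-\tau,\sigma+1,2,\tau+1,2,-\sigma),& m-1&=d\tau .
\end{align*}
Indeed, both have determinant $m^2$, and omitting an end vertex leaves determinants
\begin{equation}\label{e:minors}
\begin{array}{lll}
-d(m-1),&-(2\tau+1)(m-1)&\text{for }A_{\sigma,\tau},\\
-d(m-1),&-\tau(2m+1)&\text{for }C_{\sigma,\tau}.
\end{array}
\end{equation}
Up to orientation, type E consists of the $A_{\sigma,\tau}$ with $\sigma\ge1$, $\tau\ne0,-1$ and $(\sigma,\tau)\ne(1,1)$, and the $C_{\sigma,\tau}$ with $\sigma\ge1$ and $|\tau|\ge2$. These all have index at least $5$.

\section{Toric cobordisms and mutations}\label{s:mut}

Given distinct slopes $u,v,w$, take the product of $T$ with a hexagon and glue $V_u\times I$, $V_v\times I$, $V_w\times I$ along alternate sides. Call the result $W_{u,v,w}$. If
\[
|\det(v,w)|=a^2,\qquad|\det(w,u)|=b^2,\qquad|\det(u,v)|=c^2
\]
are pairwise coprime, this is the toric description of $W(a,b,c)$, and we may choose signs so that $a^2u+b^2v+c^2w=0$. In this case it is simply connected. So is $X(a,b,c)$, since standard balls have no 3-handles.

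Equivalently, $W_{u,v,w}$ is built on $V_u\cup V_v$ by attaching a 2-handle along $w$ with the torus framing, and then a 3-handle along the connected sum sphere. In terms of chains, one deletes a vertex and separates the two remaining chains.

\begin{lemma}\label{l:recognise}
Let $Z$ be the trace of a Berge--Gabai surgery of winding number $c$, performed in a Heegaard solid torus, between lens spaces of indices $a$ and $b$. Let $X$ be the union of $Z$ and two standard balls. If $a,b,c$ are pairwise coprime, then they form an admissible triple and $X\cong X(a,b,c)$. They are pairwise coprime whenever $X$ is simply connected.
\end{lemma}

\begin{proof}
Say the surgery is $V_u\leadsto V_v$, performed in $V_u\cup V_w$, and let $B$ be its trace on $V_u$. In $W_{u,v,w}\cup B$, the union of $V_u\times I$, $B$ and $V_v\times I$ is again that trace, and the rest is a copy of $V_w\times I$. Hence $Z\cong W_{u,v,w}\cup B$, which proves the first claim.

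If a prime $p$ divides two of $a,b,c$, then $u,v,w$ are proportional modulo $p$, and $p$ divides all three. A surjection $H_1(T)\to\Z/p$ killing $u,v,w$ extends over $W_{u,v,w}$. It also extends over the balls, since a standard ball of index $m$ has $H_1=\Z/m$. So $H_1(X)\ne0$.
\end{proof}

\begin{prop}\label{p:mutation}
If $(a,b,c)$ is admissible and $(a,b,c')$ is a mutation of it, then $(a,b,c')$ is admissible and $X(a,b,c')\cong X(a,b,c)$. The links $Y_a,Y_b$ are unchanged up to orientation, and $Y_c,Y_{c'}$ have type T.
\end{prop}

\begin{proof}
Write $a^2-\epsilon b^2=\pm cc'$, with $\epsilon=\pm1$. Then
\[
b^2(v+\epsilon u)=c\,(\mp c'u-cw).
\]
As $b$ and $c$ are coprime, $v+\epsilon u=cg\gamma$ with $\gamma$ primitive and $g>0$. Taking determinants with $u$ and $w$ gives
\[
g|\det(\gamma,u)|=c,\qquad g|\det(\gamma,w)|=c'.
\]
Also $\gcd(c,c')$ divides $b^2g$, so $g=\gcd(c,c')\le2$. By \eqref{e:twist}, a twist along $\gamma$ takes $V_u$ to $V_v$. Thus $X(a,b,c)$ is the trace of this twist on $V_u\cup V_w$, closed up with standard balls. The twist takes place in a collar of $T$, so we may equally regard it as a surgery in $V_w$. There its winding number is $c'$, and Lemma~\ref{l:recognise} applies.
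\end{proof}

Conversely, suppose that $Y_c$ has type T, say $a^2/b^2\equiv\epsilon+ck\pmod{c^2}$ with $\gcd(c,k)\le2$. Then $c'=|a^2-\epsilon b^2|/c$ satisfies $\gcd(c,c')=\gcd(c,k)$, so it defines a mutation unless it is zero.

Since $(a,b,a+b)$ mutates to $(a,b,|a-b|)$ for $a\ne b$, and $(1,1,2)$ mutates to $(1,1,1)$, Proposition~\ref{p:mutation} and the Euclidean algorithm already give \cite[Theorem~1]{GO}.

\section{Admissible triples and the Farey tessellation}\label{s:farey}

\subsection{Words}
Let $u,v$ be slopes with $p=|\det(u,v)|\ge2$. Move them by $PSL_2(\Z)$ to $\infty$ and $q/p\in(0,1)$, and follow the vertical geodesic downwards. Any two consecutive Farey edges that it crosses share a vertex. Record $L$ or $R$ according to whether this vertex is less or greater than $q/p$. This gives a word $\omega(u,v)$, and
\[
\omega(u,v)=L^{n_0}RL^{n_1}\cdots RL^{n_k}\quad\Longleftrightarrow\quad p/q=[n_0+2,\dots,n_k+2],
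\]
a Hirzebruch--Jung continued fraction.

Swapping the letters replaces $q$ by $p-q$. Reversing the word replaces $q$ by its inverse $q'\in(0,p)$ modulo $p$. Write $\bar x$ for the result of doing both to $x$, so that $\omega(v,u)=\overline{\omega(u,v)}$. Let $|x|$ be the length of $x$, and let $J(x)$ be the number of $L$s minus the number of $R$s. A \emph{run} is a maximal block of equal letters, and the \emph{run sequence} lists their lengths.

We call the word of a lens space that bounds a rational ball a \emph{Lisca word}. By \cite[Proposition~3.11]{KSB}, the word of $m^2/(mk-1)$ has the form $\bar gLLg$ if $\gcd(m,k)=1$, and $\bar gLRRRLg$ if $\gcd(m,k)=2<m$. These have $J=2$ and $J=-1$, and swapping letters gives the other words of type T. So the run sequence of a word of type T is
\begin{equation}\label{e:T}
(2),\quad(1,3,1),\quad(\mathbf r,n,n+2,\mathbf r^{\rm rev}),\quad(\mathbf r,n+1,3,1,n,\mathbf r^{\rm rev}),
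\end{equation}
or the reverse of one of these. Here $n\ge1$, and the sequence $\mathbf r$ may be empty.

Putting $A_{\sigma,\tau}$ and $C_{\sigma,\tau}$ in normal form gives Lisca's strings, and hence Table~\ref{tab:E}, which lists the run sequences of all words of type E. The value of $J$ is given for the word beginning with $R$. The \emph{excess} $\delta$ is the length of the word minus twice the total length of its first and last runs.

\begin{table}[ht]
\centering\small
\begin{tabular}{rllrr}
\toprule
Row&Run sequence&Lens space&$J$&$\delta$\\
\midrule
1&$(t,1,1,s,1,t,1,1,s)$&$A_{s+1,t+1}$&$-1$&$5$\\
2&$(t,s+1,2,t,1,1,s)$&$C_{s+1,t+1}$&$-1$&$5$\\
3&$(t,1,1,s,2,t+1,s)$&$C_{t+1,s+1}$&$-1$&$5$\\
4&$(t,1,2,t,1,1)$&$C_{1,t+1}$&$-1$&$3$\\
5&$(1,1,t,2,1,t)$&$C_{1,t+1}$&$1$&$3$\\
6&$(t,1,s,1,1,t+1,2,s)$&$C_{s+1,-t-2}$&$0$&$6$\\
7&$(t,2,s+1,1,1,t,1,s)$&$C_{t+1,-s-2}$&$0$&$6$\\
8&$(t,2,s+1,t+1,2,s)$&$A_{s+1,-t-2}$&$0$&$6$\\
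9&$(1,t,1,1,1,2,t)$&$C_{t+1,-2}$&$0$&$4$\\
10&$(t,2,1,1,1,t,1)$&$C_{t+1,-2}$&$0$&$4$\\
11&$(2,t+1,1,2,t)$&$C_{1,-t-2}$&$0$&$2$\\
12&$(t,2,1,t+1,2)$&$C_{1,-t-2}$&$0$&$2$\\
13&$(2,1,1,2)$&$C_{1,-2}$&$0$&$-2$\\
\bottomrule
\end{tabular}
\medskip
\caption{{\bf Words of type E.} Here $s,t\ge1$, and the lens spaces are given up to orientation.}\label{tab:E}
\end{table}

Let $u,v,w$ be the slopes of an admissible triple other than $(1,1,1)$. They are not the vertices of a Farey triangle, so they are in one of the following two positions. To see this, put $u=\infty$ and descend the tessellation until the paths to $v$ and $w$ part.

\emph{Flat position.} After relabelling, some Farey edge ending at $w$ separates $u$ from $v$. Moving this edge to $(\infty,0)$ expresses $c^2$ as a positive integer combination of $a^2$ and $b^2$, so $c^2\ge a^2+b^2$. If there are $k+1$ such edges, then
\begin{equation}\label{e:flat}
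\omega(u,v)=x\,P\bar P^{k}P\,y,\qquad x=\omega(u,w),\quad y=\omega(w,v),
\end{equation}
where $P$ is a letter. If $b=1$ then $xP$ is omitted, and we say that $x$ is \emph{absent}. The same applies to $Py$ if $a=1$.

\emph{Tripod position.} The three slopes lie strictly beyond the three sides of a Farey triangle. After relabelling we can take $u=\infty$ and $0<v<w<1$. Then there are words $x,y,z$, possibly empty, with
\begin{equation}\label{e:tripod}
\omega(u,v)=\bar xLy,\qquad\omega(v,w)=\bar yLz,\qquad\omega(w,u)=\bar zLx .
\end{equation}
Reflecting the tripod swaps the letters in $x,y,z$ and reverses their cyclic order.

The three values of $J$ in \eqref{e:tripod} add up to $3$. Since $w-v=a^2/(b^2c^2)$, the first word has $q\equiv-a^2/b^2\pmod{c^2}$, and similarly for the others. So a word of even index has $q\equiv-1\pmod4$, which rules out words of type T with $J=1$. The values of $J$ are therefore $(2,2,-1)$, $(1,1,1)$ or $(2,1,0)$, and the words with $J=0$ or $1$ have type E.

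\begin{lemma}\label{l:descent}
Let $c>1$ be the largest entry of an admissible triple. Suppose that the triple is flat and $Y_c$ has type T, or that all three links have type T. Then a mutation decreases $c$.
\end{lemma}

\begin{proof}
If $a=b=1$, then $c=2$ and we take $c'=1$. Otherwise $c\ge3$, and there is a mutation with $cc'=|a^2-\epsilon b^2|$. If $\epsilon=1$ then $c'<c$. A tripod with three words of type T has $J$-values $(2,2,-1)$, so we can take $\epsilon=1$. In flat position $c'\le c$, and equality contradicts $\gcd(c,c')\le2$.
\end{proof}

\subsection{Flat triples}

\begin{lemma}\label{l:flat}
The flat admissible triples for which the word \eqref{e:flat} has type E are those in Theorem~\ref{t:list}(2)--(4), other than $(3,5,7)$ and $(5,9,11)$.
\end{lemma}

\begin{proof}
Suppose first that $x$ or $y$ has at least three runs. By symmetry, let it be $x$. Table~\ref{tab:prefix} lists every proper prefix of a word of type E that is a Lisca word with at least three runs. It is obtained by matching the initial entries of each row of Table~\ref{tab:E} against \eqref{e:T} and Table~\ref{tab:E}, allowing the last entry used to be lowered.

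The prefix determines $y$ by \eqref{e:flat}. In the table, $y$ is absent or a Lisca word exactly when the last column is filled. The pairwise coprime triples in that column are the ones claimed.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{rllll}
\toprule
Row&Condition&$x$&$y$&Triple\\
\midrule
1&$t=2$, $s=2$&$(2,1,1,2)$&$(1,2)$&\\
1&$t=2$, $s=3$&$(2,1,1,2)$&$(1,1,1,3)$&\\
1&$t=2$, $s\ge4$&$(2,1,1,2)$&$(s-4,1,2,1,1,s)$&\\
1&$t=1$, $s=2$&$(1,1,1,2,1,1)$&$(1)$&\\
1&$t=1$, $s=3$&$(1,1,1,3,1,1,1,1)$&$(1)$&\\
1&$s=3$&$(t,1,1,3,1,t)$&$(2)$&$(2,3t+5,9t+13)$\\
2&$t=1$, $s=2$&$(1,3,1)$&$(1,2)$&\\
2&$s=3$&$(t,4,2,t)$&$(2)$&$(2,3t+4,9t+10)$\\
3&$t=2$, $s=2$ or $3$&$(2,1,1,2)$&$(3,2)$ or $(2,3)$&\\
3&$t=2$, $s\ge4$&$(2,1,1,2)$&$(s-4,2,3,s)$&\\
3&$s=3$&$(t,1,1,3,2,t)$&absent&$(1,4t+6,8t+13)$\\
5&$t=3$&$(1,1,3,1)$&$(2)$&$(2,5,13)$\\
5&$t=3$&$(1,1,3,2)$&absent&$(1,6,13)$\\
5&$t=4$&$(1,1,4,2,1,1)$&$(1)$&\\
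6&$t=1$, $s=3$&$(1,1,3,1)$&$(1,3)$&$(3,5,26)$\\
6&$s=3$&$(t,1,3,1,1,t)$&$(2)$&$(2,3t+5,9t+17)$\\
6&$t=1$, $s=2$&$(1,1,2,1,1,1)$&$(1)$&\\
6&$t=s=1$&$(1,1,1,1,1,2,1)$&absent&$(1,9,14)$\\
7&$t=1$, $s=3$&$(1,2,4,1)$&$(3)$&\\
7&$s=2$&$(t,2,3,1,1,t)$&absent&$(1,4t+6,8t+11)$\\
7&$t=s=1$&$(1,2,2,1,1,1,1)$&absent&$(1,11,14)$\\
8&$s=3$&$(t,2,4,t)$&$(2)$&$(2,3t+4,9t+14)$\\
8&$s=t+2$&$(t,2,t+3,t+1,2,t)$&empty&\\
9&$t=3$&$(1,3,1)$&$(1,3)$&$(3,4,17)$\\
9&$t=3$&$(1,3,1,1)$&$(2)$&$(2,5,17)$\\
11&$t=2$&$(2,3,1,1)$&absent&$(1,6,11)$\\
11&$t=2$&$(2,3,1,2)$&empty&\\
\bottomrule
\end{tabular}
\medskip
\caption{{\bf Lisca prefixes with at least three runs.} An initial zero is to be dropped. The empty word represents $L(2,1)$, so it is not a Lisca word.}\label{tab:prefix}
\end{table}

Now suppose that $x$ and $y$ have at most two runs each. The middle block of \eqref{e:flat} contains at most three whole runs, so the word has at most seven. We work up to reversal.

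With seven runs, the third and fifth have length one. This forces row 9, with $x=(1,t)$ and $y=(2,t)$, and these are not both Lisca. With six runs, the middle block contains the third and fourth, which forces row 4 with $t=1$ and $x=(1)$. With five runs we are in row 12, and $(x,y)$ is one of
\[
((t-1),(t+1,2)),\qquad((t,1),(t,2)),\qquad((t,2),(1)).
\]
The only Lisca pair is the first, with $t=3$. Its indices $2$ and $4$ are not coprime. Finally, $RRLRLL$ has no splitting of the required kind.
\end{proof}

\subsection{Tripods}

\begin{lemma}\label{l:tripod}
An admissible tripod with a link of type E is one of $(3,5,7)$, $(3,7,8)$, $(5,7,8)$, $(5,9,11)$, $(8,9,11)$, $(11,14,75)$.
\end{lemma}

\begin{proof}
\emph{The values $(2,2,-1)$.} Let the word with $J=-1$ have index $c$. We have $v+(1-w)=1-a^2/(b^2c^2)$. Adding this to its two cyclic permutations gives
\[
\sum\frac{q+q'}{p}=3-\frac{a^4+b^4+c^4}{a^2b^2c^2},
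\]
where the sum is over the three words. A word with $J=2$ has $q+q'=p-2$. So the word of index $c$ satisfies
\[
2c^2-q-q'=c^2-2+\xi^2,\qquad\xi=\frac{c^2-a^2-b^2}{ab}.
\]
It comes from $A_{\sigma,\tau}$ or $C_{\sigma,\tau}$ with $\sigma,\tau\ge1$, and \eqref{e:minors} computes the left side.

For $C_{\sigma,\tau}$ with $d\ge5$ and $\tau\ge2$, the left side is
\[
(c-1)\Big(\frac{c-1}\tau+\frac{2c+1}d\Big)<c(c-1)<c^2-2,
\]
which is impossible. As $C_{1,\tau}=A_{1,\tau}$, only $A_{\sigma,\tau}$ remains. With $d'=2\tau+1$ we get $(d+d')(c-1)\ge c^2-2$. Hence $d+d'\ge c+1$, that is, $(d-2)(d'-2)\le3$. So $\{d,d'\}=\{3,5\}$, $c=7$ and $\xi=\pm1$. The equation $a^2\pm ab+b^2=49$ gives the first three triples.

\smallskip
\emph{The values $(1,1,1)$.} At most one of $x,y,z$ is empty. After rotating and reflecting, assume that $\bar y$ begins with $R$. Then $\bar yLz$ is in row 5, so it equals $RLR^tLLRL^t$. The word $\bar yRx$ has $J=-1$, so it is in rows 1--4.

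If the $L$ following $\bar y$ is the first, second or third $L$ of the word, then $\bar zLx$ begins with $R^tLRRL^{t+1}$, $R^tLRL$ or $R^tLL$ respectively. It must be in row 5, with a parameter $t'\ne t$ by coprimality. Only the first option is possible, with $t=1$ and $t'=2$. But then $\bar yRx=RRRLL$, which is not Lisca.

Otherwise $\bar yRx$ begins with $RLR^tLLRL^iR$, where $i<t$. This forces $t=1$ and the run sequence $(1,1,1,2,2,2,2)$. Then $\bar zLx=LLLRR$, which is not Lisca.

\smallskip
\emph{The values $(2,1,0)$.} Let $\bar zLx=\bar gLLg$ be the word with $J=2$, and reflect so that $|z|<|x|$. Then $x=Lz$, or $x=\eta Rz$ with $\eta$ of the form $\bar hLLh$. Put $\alpha=\bar yLz$ and $\beta=\bar yRx$. These words have type E and coprime indices, and $(J(\alpha),J(\beta))$ is $(1,0)$ or $(0,-1)$. Moreover $\beta$ comes from $\alpha$ by
\begin{center}
(i) inserting an $R$,\qquad or\qquad(ii) replacing an $L$ by $R\eta R$.
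\end{center}
These conditions survive reversing both words. The change affects at most one of the two end runs of $\alpha$, and we may assume that it does not affect the first. There are five cases.

(a) \emph{The last run is unaffected.} Then the numbers of runs have the same parity, and $\delta(\beta)-\delta(\alpha)=|\beta|-|\alpha|>0$. Up to reversal, Table~\ref{tab:E} leaves three options, in all of which the words begin with $R$.
\begin{itemize}
\item $\alpha$ is in row 9, $\beta$ is in rows 1--3, and the change is (i). The $L$-runs of $\alpha$ are $(t,1,2)$. Those of $\beta$ are $(1,t,1,1)$, $(t+1,1,1)$ or $(1,t,2)$. So $t=1$, $\alpha$ has index $9$, and $\beta$ is in row 1 or 3, with index $12$ or $11$. Coprimality selects $11$. Allowing for the reversal, $z=LR$ or $RLR$, so the third index is $5$ or $8$.
\item $\alpha=RRL^{t+1}RLLR^t$ is in row 11, $\beta$ is in rows 1--3, and $\eta=LL$. In row 2 the indices are $3t+5$ and $6t+10$, which are not coprime. In rows 1 and 3, $\beta$ begins with $RRLR$, so $R\eta R$ starts at its fourth letter and $t=2$. Undoing the change gives $RRL^4RLRR$ or $RRLLRL^3RR$, and neither is $\alpha$.
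\item $\alpha$ is in row 5 and $\beta$ is in rows 6--8. Since $\beta$ begins with $RLR$, it is in row 6. The indices are $3t+4$ and $6t+8$, which are not coprime.
\end{itemize}

(b) \emph{Change (i) lengthens the last run.} Then $\delta(\beta)=\delta(\alpha)-1$. So $\alpha$ is in rows 1--3 and ends with $R$, which gives $J(\alpha)=-1$, a contradiction.

(c) \emph{Change (i) appends a new run.} Then $\beta=\alpha R$, and Table~\ref{tab:prefix} gives $\alpha=(1,2,2,1,1,1,1)$. The indices are $11$ and $14$. This case arises only after reversal, with $z=RLRLLRRL$, and then $\bar zLLz$ has index $75$.

(d) \emph{The last run is replaced by a shorter run of $L$s.} Then
\[
\delta(\beta)-\delta(\alpha)\ge|\beta|-|\alpha|+2\ge3.
\]
If the numbers of runs are odd, then $\beta$ is in rows 1--3 and ends with $L$, so $J(\beta)=1$, a contradiction. If they are even, then $\alpha$ is in row 5 or 13. In row 5 the change is (i), and $\beta=(1,1,t,2,1,1,1,t-1)$ is not in Table~\ref{tab:E}. In row 13, $\beta$ is in row 4 with $t=2$, and the indices $5$ and $10$ are not coprime.

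(e) \emph{We have $\alpha=\pi LR^j$ and $\beta=\pi R\eta R^{j+1}$, with $j\ge0$.} Remove the last two entries from the run sequence of $\alpha$. The run sequence of $\beta$ begins with what is left, except that the last remaining entry increases if $j\ge1$ and the penultimate run of $\alpha$ has length one.

One of the two words is in rows 1--5 and the other is in rows 6--13. Unless $\alpha$ is in row 13, the only matches have $(\alpha,\beta)$ in rows $(2,7)$, $(7,2)$ or $(9,1)$, with all parameters equal to $1$. Each violates $|\beta|\ge|\alpha|+3$. If $\alpha$ is in row 13, then $J(\beta)=-1$ forces $\alpha=RRLRLL$ and $\beta=RRLRLR\eta R$. So $\beta$ is in row 1 or 3, with $(t,s)=(2,1)$. Row 1 gives $\eta=LLRL$, which does not have the required form. Row 3 gives the indices $5$ and $15$, which are not coprime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:list}]
The listed triples are admissible, by Lemma~\ref{l:flat} or by direct computation of the links; see Section~\ref{s:data}. Mutations preserve admissibility by Proposition~\ref{p:mutation}.

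Conversely, consider a mutation class of admissible triples. If it contains a tripod with a link of type E, then by Lemma~\ref{l:tripod} it contains $(3,5,7)$, $(5,9,11)$ or $(1,11,14)$. Otherwise take a member with $a+b+c$ minimal. By Lemma~\ref{l:descent}, it is $(1,1,1)$, or it is flat with $Y_c$ of type E. In the latter case Lemma~\ref{l:flat} applies.
\end{proof}

\section{Embeddings of admissible triples}\label{s:embed}

Lemma~\ref{l:descent} and Proposition~\ref{p:mutation} give the following by induction, since $X(1,1,1)=\CP$.

\begin{prop}\label{p:T}
If all three links have type T, then $X(a,b,c)\cong\CP$.\qed
\end{prop}

\begin{lemma}\label{l:nine}
Suppose that an integral surgery on $K\subset S^3$ gives a lens space of order $9$. The union of its trace and a standard ball is $\CP$, up to orientation.
\end{lemma}

\begin{proof}
A lens space surgery of order $p$ satisfies $2g(K)-1\le p-\sqrt{3p+1}$ \cite[Theorem~1.1]{GreeneCabling}, so $g(K)\le2$. L-space knots of genus at most two are torus knots \cite{Ghiggini,FRW}, and integral lens space surgeries on torus knots are twists \cite{Moser}. Now apply Lemma~\ref{l:recognise} and Proposition~\ref{p:T}.
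\end{proof}

\subsection{Tait graphs}
We will specify knots by edges of Tait graphs. Let $G\subset S^2$ be a graph with a root $r$, whose edges carry \emph{conductances} in $\Q\cup\{\infty\}$. Their reciprocals are \emph{resistances}. Placing the corresponding rational tangle on each edge gives a link, and we consider its double branched cover. Conductance $0$ removes an edge and conductance $\infty$ contracts it. We use three standard facts.

\begin{itemize}
\item Changing a conductance to a Farey neighbour is an integral surgery, by the Montesinos trick. Different edges give disjoint knots, so \emph{their 2-handles can be attached in either order}.
\item The link is unchanged by the following moves. Parallel edges combine by adding conductances, and edges in series by adding resistances, provided one summand is an integer. A trivalent vertex joined to $p_1,p_2,p_3$ with conductances $\epsilon,\epsilon,-\epsilon$, where $\epsilon=\pm1$, can be replaced by edges $p_1p_2$, $p_1p_3$, $p_2p_3$ with conductances $\epsilon,-\epsilon,-\epsilon$. This is the \emph{star--triangle move}, or third Reidemeister move.
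\item Suppose that the edges away from $r$ have conductance $\pm1$. Then the cover is surgery on a link with an unknot for each vertex of $G\setminus r$ and a clasp for each edge. The weight of a vertex is the total conductance at it; see \cite[Section~3]{OS}.
\end{itemize}

We draw a chain as a path with conductances $1$, with root edges below it that give the right weights. Deleting a vertex changes its root conductance to $\infty$. We write $h_e$ for the 2-handle of a surgery on an edge $e$, in whichever direction it is performed.

\begin{lemma}\label{l:move}
Suppose that four consecutive vertices of a chain have weights $x,2,n,z$. Join the second to the fourth by an edge $e$ above the path, and change its conductance from $0$ to $-1$. The result is a tree. The first of the four vertices now has weight $x-1$. It is adjacent to the earlier part of the chain, to the third vertex, now a leaf of weight $n-1$, and to the fourth, which has weight $z-2$ and is followed by the rest of the chain.
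\end{lemma}

\begin{proof}
The vertex of weight $2$ has no root edge, so we can apply the star--triangle move there. The new edge between the third and fourth vertices cancels the old one.
\end{proof}

The knot of $e$ is homologous to the difference of the meridians of its endpoints. Assume that $n\ne1$. The surgery takes a Heegaard solid torus to a solid torus in two situations. If $x$ is the first weight of the chain, use the solid torus containing the four vertices: the tree is again a chain. If the leg starting with $z-2$ has determinant $\pm1$, use the solid torus containing $x$ and all later vertices: it acquires at most one singular fibre. In all our applications the winding number is nonzero, so the surgery is Berge--Gabai.

For example, join the third and fifth vertices of $C_{\sigma,\tau}$. We get
\begin{equation}\label{e:star}
\text{the tree with centre $\sigma$ and legs }(-\tau),\ (\tau),\ (0,-\sigma).
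\end{equation}
Absorbing the last leg gives $(-\tau,0,\tau)=S^1\times S^2$. So this surgery has winding number $|m|$ and defines the standard ball of $C_{\sigma,\tau}$.

Suppose that a surgery on $e$ defines $B_c$, and that a handle $h$ deletes a vertex from the chain of $Y_c$, leaving chains of indices $a$ and $b$. By Section~\ref{s:mut},
\begin{equation}\label{e:handles}
X(a,b,c)\cong S^1\times B^3\cup h_e\cup h\cup h^3\cup B_a\cup B_b ,
\end{equation}
where $h_e$ undoes the surgery and $h^3$ is a 3-handle.

\subsection{The two families}

\begin{prop}\label{p:families}
The triples in Theorem~\ref{t:list}(2) and (3) satisfy $X(a,b,c)\cong\CP$.
\end{prop}

\begin{proof}
\emph{The triples $(1,b,2b\pm1)$.} Write $b=4\sigma+2$ and $\tau=\pm4$. The chain $C_{\sigma,\tau}$ has index $2b\pm1$. Removing its first vertex leaves
\[
(\sigma+1,2,\tau+1,2,-\sigma),
\]
of index $b$. The surgery on $e$ turns this into $(0,\tau)=S^3$. The twist which changes $\tau+1$ to $1$ turns it into $S^1\times S^2$; call its handle $h'$. By Lemma~\ref{l:recognise},
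\[
X\cong B^4\cup h_e\cup h'\cup S^1\times B^3 .
\]
If we attach $h'$ first, the middle level is $(0,0)=S^3$. So $h'$ is attached along a $\pm1$-framed unknot \cite{GL}. Then $h_e$ is attached along a $0$-framed unknot \cite{GabaiR} and cancels the 3-handle. Hence $X\cong\CP$.

\smallskip
\emph{The triples $(2,b,3b\pm2)$.} These arise by deleting the fifth vertex of $C_{4,\tau}$, with $\tau$ even and $b=|3\tau+1|$, or of $A_{4,\tau}$, with $\tau$ odd and $b=|3\tau+2|$. In both cases $Y_b$ has type T, since $c^2-4=b(9b\pm12)$. We attach $h$ before $h_e$ in \eqref{e:handles}.

For $C_{4,\tau}$, the handle $h$ deletes the vertex of weight $0$ in \eqref{e:star}. This leaves $(-\tau,4,\tau)$ and $(-4)$. By Lemma~\ref{l:merge}, read upside down, $S^1\times B^3\cup h\cup h^3\cup B_2$ is the standard ball of $(-\tau,4,\tau)$, which has type T. The fifth vertex is now identified with $r$, so $e$ is a root edge and $h_e$ is a twist. Lemma~\ref{l:recognise} and Proposition~\ref{p:T} give $X\cong\CP$.

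For $A_{4,\tau}=(-\tau,2,5,\tau+1,2,-4)$ we need a different edge. Call the vertices $v_1,\dots,v_6$. Give $v_2v_3$ and $v_4v_5$ conductance $-1$, adjusting the root edges to keep the weights. Draw $e=v_3v_6$ above the path. Draw the root edges of $v_3$ and $v_6$, of conductances $5$ and $-5$, above $e$.

Now change $e$ from $0$ to $\infty$. These two root edges cancel. A star--triangle move at the merged vertex gives the tree with centre $v_2$ of weight $1$, and leaves $v_1,v_4,v_5$ of weights $-\tau,\tau,1$. This is $S^1\times S^2$, and the part containing $v_2,\dots,v_6$ is still a solid torus. So $e$ defines $B_c$.

The handle $h$ deletes the leaf of weight $1$. It is thus a twist from $(-\tau,0,\tau)$ to $(-\tau,1,\tau)$, and $S^1\times B^3\cup h$ is a standard ball of type T. Once $v_5$ is deleted, contracting $e$ merges $v_3$ with the isolated vertex of weight $-4$. By Lemma~\ref{l:merge}, $h_e\cup h^3\cup B_2$ is the trace of a twist. We conclude as before.
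\end{proof}

\subsection{The six remaining triples}

\begin{prop}\label{p:six}
The triples in Theorem~\ref{t:list}(4) satisfy $X(a,b,c)\cong\CP$.
\end{prop}

\begin{proof}
\emph{The triples $(3,4,17)$ and $(3,5,26)$.} These arise by deleting the fourth vertex of $C_{4,\tau}$, for $\tau=-2,-3$. Attach $h$ first in \eqref{e:handles}. It deletes an end vertex of $(-\tau,0,\tau)$, so it is attached along a core of $S^1\times S^2$ and cancels the 1-handle.

The edge $e$ then joins the ends of $(-\tau,5,2)$ and $(2,-4)$. So $h_e$ deletes the vertex of weight $1$ from $(-\tau,5,2,1,2,-4)=S^3$. Thus $X\cong X(1,3,4)$ or $X(1,3,5)$, and Proposition~\ref{p:T} applies.

\smallskip
\emph{The triple $(3,5,7)$.} Apply Lemma~\ref{l:move} to the last four vertices of $(2,4,1,2,n,3)$. The surgery is Berge--Gabai of winding number $3n-2$, and it gives $(2,4,-1,n-1)$. For $n=2$ it goes from $S^1\times S^2$ to a lens space of index $4$. For $n=3$ it goes from index $3$ to index $5$. Let $h'$ be the twist from $n=2$ to $n=3$. By Lemma~\ref{l:recognise},
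\[
X(3,5,7)\cong S^1\times B^3\cup h'\cup h_e\cup B_5 .
\]
Attaching $h_e$ first gives a standard ball of index $4$. After that, $h'$ changes the weight of an end vertex, so it has winding number $1$. Hence $X(3,5,7)\cong X(1,4,5)\cong\CP$.

\smallskip
\emph{The triple $(5,9,11)$.} The chain $(3,2,n,3,3)$ has index $9$ for $n=3$ and index $11$ for $n=4$. The twist $h'$ between them has winding number $5$. Lemma~\ref{l:move}, applied to the first four vertices, gives a Berge--Gabai surgery of winding number $5n-6$ with result $(n-1,2,1,3)$. This is $S^1\times S^2$ for $n=3$, so
\[
X(5,9,11)\cong S^1\times B^3\cup h_e\cup h'\cup B_{11}.
\]
If $h'$ is attached first, it changes the weight of an end vertex and cancels the 1-handle. Hence $X(5,9,11)\cong X(1,11,14)$.

\smallskip
\emph{The triples $(1,11,14)$ and $(1,9,14)$.} Take the chain $(3,2,4,3,3,2)$, of index $14$, with vertices $v_1,\dots,v_6$. The two triples arise by deleting $v_6$ and $v_1$ respectively. By Lemma~\ref{l:move}, the edge $e=v_2v_4$ defines $B_{14}$. It gives the chain $(3,2,1,3,2)=S^1\times S^2$, with vertices $v_3,v_1,v_4,v_5,v_6$.

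In the original graph, put a vertex $o$ in the face $rv_3v_4$. Join it to $v_3$ and $v_4$ with conductance $1$, and lower their root conductances by $1$. Join it to $r$ by an edge $f$. For $f=\infty$ nothing has changed.

For $f=-1$, a star--triangle move gives $v_3v_4$, $v_3r$, $v_4r$ the conductances $2,0,-1$. The graph then consists of three branches from $v_2$ to $v_4$. One is $e$, one passes through $v_3$ and has resistance $3/2$, and one passes through $r$. The last has resistance
\[
\tfrac32-3\ \text{ if $v_6$ is deleted},\qquad 1-\tfrac52\ \text{ if $v_1$ is deleted}.
\]
In both cases we get a theta graph with conductances $e$, $2/3$, $-2/3$.

For $e=0$ this is $S^1\times S^2$. The surgery on $f$ is then Berge--Gabai, because it preserves a rational tangle containing $f$. In the first case this is the part of the graph from $v_3$ onwards, which acquires resistance $\frac12-3$. In the second it is the part up to $v_4$, which acquires conductance $\frac25-1$. So $f$ defines $B_{11}$ or $B_9$. In both cases
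\[
X\cong S^1\times B^3\cup h_e\cup h\cup h_f\cup S^1\times B^3 .
\]
Attach the 2-handles in the order $h,h_f,h_e$. In the theta graph, changing $e$ is a twist along a regular fibre of winding number $3$. So $h_e\cup S^1\times B^3$ is a standard ball of index $3$.

If $h$ deletes $v_6$, it cancels the 1-handle, and Lemma~\ref{l:nine} gives $X(1,11,14)\cong\CP$.

Suppose that $h$ deletes $v_1$. It is then attached along a torus knot of winding number $3$, with the torus framing. So $S^1\times B^3\cup h=\Lambda\times I$, where $\Lambda$ is a punctured $L(3,1)$. At this stage the graph is the chain $(3,f+2,1,3,2)$, with vertices $v_3,o,v_4,v_5,v_6$, and $h_f$ is a 2-handle of weight $1$ along $o$. By Lemma~\ref{l:unique}, we may build the final ball using the twist that changes this weight from $1$ to $2$. That twist is a $+1$-framed meridian of $h_f$. Blowing it down gives $X\cong S\#\CP$, where
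\[
S=\Lambda\times I\cup(\text{a 2-handle of weight $2$ along }o)\cup S^1\times B^3=\Lambda\times I\cup\Lambda\times I .
\]

The reducing sphere of $L(3,1)\#{-L(3,1)}$ is unique up to isotopy. So the homotopy sphere $S$ is an open book with page $\Lambda$. Equivalently, it is obtained by surgery on a section of an $L(3,1)$-bundle over $S^1$. The monodromy is isotopic to the identity or to the standard involution \cite{Bonahon}, and $\pi_1(S)=1$ forces the involution. All sections are then homotopic, hence isotopic. By \cite{Zeeman}, $S$ is $S^4$ or the Gluck twist of the 2-twist-spun trefoil. The latter is also $S^4$ \cite{GordonKnots}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:list} and Proposition~\ref{p:mutation}, it suffices to treat the listed triples. We have $X(1,1,1)=\CP$, and the others are covered by Propositions~\ref{p:families} and~\ref{p:six}.
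\end{proof}

\section{Further constructions}\label{s:further}

We now prove Corollary~\ref{c:GO}. The manifolds $X$ in question are simply connected \cite{GO}. By Lemma~\ref{l:recognise} and Theorem~\ref{t:main}, $X$ is standard as soon as it consists of two standard balls and the trace of a Berge--Gabai surgery. Any twist on a lens space qualifies, since its curve is not a meridian of both solid tori.

\subsection{Cobordisms between lens spaces}
The cobordism of \cite[Proposition~6.3]{GO} deletes a vertex from a chain, and the three orders are assumed pairwise coprime. So it gives some $X(a,b,c)$. The cobordism of \cite[Proposition~6.5]{GO} merges a vertex with an isolated vertex of weight $4$. With $B_{2,1}$ glued in, it is the trace of a twist by Lemma~\ref{l:merge}.

In \cite[Proposition~6.7(ii)]{GO}, a surgery on $K\subset S^3$ is a sum of two nontrivial lens spaces. By \cite{GreeneCabling}, $K$ is a torus knot or an $(n,nrs\pm1)$-cable of a torus knot $T_{r,s}$, and the slope is the cabling slope. For a torus knot, $X$ is some $X(1,b,c)$ by Section~\ref{s:mut}.

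For a cable, one summand is $L(n,\pm1)$, so $n=4$. The 2-handle and the 3-handle turn a collar on a neighbourhood $N$ of $T_{r,s}$ into $L(4,\pm1)\times I$. Together with the ball, they amount to gluing $\pm B_{2,1}$ along $N$. As in Lemma~\ref{l:merge}, this is the trace of a twist.

\subsection{Berge knots}
Let $X$ be the union of the trace of a Berge surgery on $K$ and a standard ball. Berge's knots \cite{Berge} fall into three groups; see \cite[Section~2]{BBL}. In the first, the surgery is Berge--Gabai in a Heegaard solid torus of $S^3$, and there is nothing more to prove.

In the second, $K$ is a nonseparating curve on the fibre $F$ of a trefoil or figure-eight knot, framed by $F$. Write $B^4=F\times D^2\cup h_1\cup h_2$, where the $h_i$ are attached along the cores of the two Hopf bands with page framing $\pm1$. Attach the handle along $K$ first. This gives $V\times I$, where $V$ is a solid torus with $F\subset\partial V$. Now $h_1$ and $h_2$ are twists. The first has nonzero winding number unless $K$ is an unknot, which belongs to the first group. So $V\times I\cup h_1$ is a standard ball, and $X$ is standard.

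The third group consists of the sporadic knots. Their lens spaces are $L(p,\pm k^2)$, where $k\in\Z$ and $11p=2k^2+k+1$ \cite[Section~1.2]{GreeneLens}.

\begin{lemma}
If such a lens space bounds a rational ball, it is $S^3$ or $\pm L(64,41)$.
\end{lemma}

\begin{proof}
Write $p=m^2$ with $m>0$, so that $(4k+1)^2=88m^2-7$. For $m<30$ the solutions are $m=1$ and $(m,k)=(8,-19)$. Suppose that $m\ge30$. We have $k^{-2}\equiv2k-1\pmod{m^2}$.

Type T requires $2k-1\equiv\pm1\pmod m$. Together with $m\mid2k^2+k+1$, this gives $m\mid8$, which is false. For type E, the numbers \eqref{e:minors} have absolute value at most $(2m+1)(m+1)/3$, while $4.6m<|2k-1|<4.8m$. These bounds add up to less than $m^2$. So $|2k-1|$ equals one of those absolute values, and is a multiple of $m\pm1$ or of $2m\pm1$. No such multiple lies between $4.6m$ and $4.8m$.
\end{proof}

The case of $S^3$ is trivial. For $L(64,41)$, use the chain $(2,3,2,2,3,3)$, whose meridians have classes $1,2,5,8,11,25$. The dual of a Berge knot is simple, as is any 1-bridge knot with an integral $S^3$ surgery \cite{Berge}. Its class $j$ satisfies $41j^2\equiv\pm1\pmod{64}$, so $j=\pm5$ or $\pm27$. Thus there are at most two such knots. The one of class $5$ is the meridian of $v_3$, and its $S^3$ surgery is a twist.

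For the other, add a vertex $o$ above the path. Join it to $v_2$ and $v_6$ with conductance $1$, lowering their root conductances by $1$, and join it to $r$ by an edge $f=\infty$. The knot of $f$ is a band sum of the meridians of $v_2$ and $v_6$, along a band that crosses the Heegaard tori monotonically. So it is 1-bridge, of class $27$. For $f=-1$, a star--triangle move at $o$ gives a theta graph between $v_2$ and $v_5$ with conductances $\frac13,\frac12,-1$. This is $S^3$, so we have found the knot.

The standard ball is defined by the twist $h'$ that changes the conductance of $v_4r$ from $0$ to $-1$. So $X\cong B^4\cup h_f\cup h'\cup S^1\times B^3$. Attach $h'$ first. Replacing the triangle $rv_4v_5$ by a star shows that the middle level is the theta graph with conductances $1,\frac13,-\frac13$, a lens space of order $9$.

The rest of $X$ is $S^1\times B^3$ with a 2-handle along a knot of winding number $3$. A knot in $S^1\times S^2$ with an integral lens space surgery is a spherical braid, by a theorem of Cebanu \cite[Theorem~1.16, Lemma~1.18]{BBL}. A spherical 3-braid that closes to a knot is a power of $\sigma_1\sigma_2$, so our knot is a torus knot. Its lens space surgery is therefore a twist, and the ball is standard. Lemma~\ref{l:nine} now gives $X\cong\CP$. This completes the proof of Corollary~\ref{c:GO}.

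\section{Data}\label{s:data}

The links of two of the triples in Theorem~\ref{t:list}(4) are
\[
\begin{array}{llll}
(3,5,7):&L(9,4),&L(25,11),&L(49,18);\\
(5,9,11):&L(25,11),&L(81,31),&L(121,71).
\end{array}
\]
Both appear in \cite[Table~1]{GO} as unobstructed triples for which no embedding was found, even in a homotopy $\CP$. By Theorem~\ref{t:main} they are realised in $\CP$.

\begin{proof}[Proof of Corollary~\ref{c:lens}]
Up to orientation, $L(49,31)$, $L(81,50)$ and $L(121,50)$ appear above, and $L(676,243)$ is the link $C_{4,-3}$ of $(3,5,26)$. By \eqref{e:minors}, $\pm L(m^2,9(m-1))$ is $C_{4,\tau}$ with $\tau$ even if $m=9\tau+1\equiv1\pmod{18}$. It is $A_{4,\tau}$ with $\tau$ odd if $m=9\tau+4\equiv13\pmod{18}$. For $|m|\ge13$ these are the largest links of the triples $(2,b,3b\pm2)$.
\end{proof}

\end{document}
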